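\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[]{When is the sum of complemented subspaces complemented? A direct proof of Feshchenko's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feshchenko proved that the ranges of finitely many projections on a Banach space have a complemented sum if a certain nonnegative matrix has spectral radius less than one, and that an explicit iteration then converges to a projection onto the sum.
We deduce the whole theorem from one triangle inequality, used twice.
The proof needs no Perron--Frobenius theory, no auxiliary space or norm, and no inverse operator.
It also gives the best possible error bound in terms of the matrix and the norms of the projections.
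A short proof that the spectral condition is sharp is included.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Complemented subspaces}
A linear subspace $M$ of a Banach space $X$ is \emph{complemented} if it is the range of a bounded linear projection on $X$.
The kernel of such a projection is called a \emph{complement} of $M$.
Subspaces $X_1,\dots,X_n$ are \emph{linearly independent} if their sum is algebraically direct.

\subsection{}
Suppose that $P_1,\dots,P_n$ are projections on $X$ with ranges $X_1,\dots,X_n$.
The sum of these ranges need not even be closed, so one asks the following.

\smallskip
\noindent\textbf{Question 1:}
\textit{Which conditions on the $P_i$ make $X_1+\dots+X_n$ complemented?}

\smallskip
\noindent\textbf{Question 2:}
\textit{How can a projection onto this sum be computed from the $P_i$?}

\smallskip
The main theorem of Feshchenko's paper \cite{F} gives an answer to both questions.
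In that paper it is applied to marginal subspaces of $L^p$, to tensor powers and to perturbations of subspaces.
The purpose of this note is to prove it more simply.

\subsection{}
Subsection~\ref{ss:obs} lists the elementary facts behind the proof, and Subsection~\ref{ss:known} describes earlier work.
The main theorem, the error bound and the sharpness theorem are stated in Subsections~\ref{ss:main}--\ref{ss:sharp}.
They are proved, in the same order, in Subsections~\ref{ss:proof main}--\ref{ss:proof sharp}.
The two proofs of the main theorem are compared in Remark~\ref{r:compare}.

\subsection{Notation}
The scalar field $\mathbb{K}$ is $\mathbb{R}$ or $\mathbb{C}$.
Projections are bounded and linear, and $I$ stands for an identity operator or matrix.
Elements of $\mathbb{R}^n$ are columns, inequalities between them are coordinatewise, $t$ denotes transposition, and $\mathbf{1}=(1,\dots,1)^t$.
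We write $r(E)$ for the spectral radius of a matrix $E$.

\section{Sums of complemented subspaces}

Fix projections $P_1,\dots,P_n$ on a Banach space $X$, with ranges $X_1,\dots,X_n$.
Let $E=(e_{ij})$ be an $n\times n$ matrix with nonnegative entries and zero diagonal such that
\begin{equation}\label{eq:E}
\|P_ix\|\leqslant e_{ij}\|x\|\qquad\text{for } x\in X_j,\ i\neq j.
\end{equation}
Put
$$
A=P_1+\dots+P_n,\qquad K=\ker(P_1)\cap\dots\cap\ker(P_n),\qquad p=(\|P_1\|,\dots,\|P_n\|)^t.
$$

\subsection{Simple observations}\label{ss:obs}
We use the following facts without further comment.

(1) Each $X_i=\ker(I-P_i)$ is closed.

(2) If $u\leqslant v$, then $Eu\leqslant Ev$.

(3) If $r(E)<1$, then $\sum_k E^k$ converges, by the root test and the formula $r(E)=\lim_k\|E^k\|^{1/k}$. In particular, $E^k\to0$.

\subsection{Known results}\label{ss:known}
LaVergne \cite{L} showed that $X_1+X_2$ is complemented when $P_2P_1$ is strictly singular.
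Svensson \cite[Corollary 2.9]{S} showed that $X_1+\dots+X_n$ is complemented when all the products $P_iP_j$, $i\neq j$, are compact.

The condition $r(E)<1$ is due to Feshchenko.
His proof \cite[Subsections 2.4 and 2.6]{F} of Theorem~\ref{Th:main} below has five steps.
\begin{enumerate}
\item[(a)] Perron--Frobenius theory, applied to a perturbation of $E$ if $E$ is reducible, gives a vector $w$ of positive weights and a number $\alpha<1$ with $Ew\leqslant\alpha w$.
\item[(b)] The product $X_1\times\dots\times X_n$ is normed with these weights. It is linked to $X$ by the summation map $S$ and the map $Jx=(P_1x,\dots,P_nx)^t$.
\item[(c)] The block operator $G=JS$ is shown to satisfy $\|I-G\|\leqslant\alpha$ and is inverted.
\item[(d)] The operator $SG^{-1}J$ is shown to be a projection with the required range and kernel.
\item[(e)] The Neumann series of $G^{-1}$ is carried back to $X$ by an intertwining relation, which identifies $SG^{-1}J$ with the limit of $I-(I-A)^N$.
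\end{enumerate}
We know of no other proof of the general theorem.
For orthogonal projections in a Hilbert space, Feshchenko \cite{FH} gave a second proof, which relies on adjoints.

Our argument uses two known devices.
The first is to control a vector of norms by the powers of a nonnegative matrix, as in the standard proof of Perov's fixed point theorem \cite{P} (see \cite{CK} for a recent account).
The second is to show that the powers of an operator converge to a projection by estimating residuals and telescoping.
Oppenheim \cite[Section 2]{O} does this for convex combinations of projections, under restrictions on their norms and angles.
The iteration $(I-A)^N$ itself also occurs in the method of reflections; see, e.g., \cite{HV}.
No theorem from these papers is needed below.

\subsection{The main theorem}\label{ss:main}

\begin{theorem}[{Feshchenko \cite[Theorem 2.1]{F}}]\label{Th:main}
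Let $r(E)<1$.
Then $X_1,\dots,X_n$ are linearly independent, and $X_1+\dots+X_n$ is complemented in $X$ with complement $K$.
The projection $P$ onto $X_1+\dots+X_n$ along $K$ is the limit, in operator norm, of $I-(I-A)^N$ as $N\to\infty$.
\end{theorem}

\subsection{The rate of convergence}\label{ss:rate}
Estimates (1) and (2) of the next theorem form \cite[Theorem 2.2]{F}, where they come from two different norms on the product space.
Here both follow from a single bound, which cannot be improved.

\begin{theorem}\label{Th:rate}
Let $r(E)<1$. For every $N\geqslant0$,
\begin{equation}\label{eq:rate}
\|I-(I-A)^N-P\|\leqslant b_N:=\sum_{k\geqslant N}\mathbf{1}^tE^kp.
\end{equation}
For $w\in\mathbb{R}^n$ with positive coordinates and $\alpha\in[0,1)$ we have:
\begin{enumerate}
\item if $Ew\leqslant\alpha w$, then
$\displaystyle b_N\leqslant\Big(\sum_i w_i\Big)\Big(\max_i\frac{\|P_i\|}{w_i}\Big)\frac{\alpha^N}{1-\alpha}$;
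\item if $E^tw\leqslant\alpha w$, then
$\displaystyle b_N\leqslant\Big(\sum_i w_i\|P_i\|\Big)\Big(\max_i\frac{1}{w_i}\Big)\frac{\alpha^N}{1-\alpha}$.
\end{enumerate}
Moreover, given $E$ and any numbers $p_i\geqslant\max\{1,e_{i1},\dots,e_{in}\}$, there are projections on some Banach space, satisfying \eqref{eq:E} and $\|P_i\|=p_i$, for which \eqref{eq:rate} is an equality for all $N$.
\end{theorem}

\begin{remark}
The hypothesis of (1) or (2) already forces $E^k\to0$, and hence $r(E)<1$.
The restriction on $p_i$ in the last assertion is automatic if the subspaces are nonzero and the $e_{ij}$ are the least constants in \eqref{eq:E}.
\end{remark}

\subsection{On the sharpness of the condition $r(E)<1$}\label{ss:sharp}

\begin{theorem}[{Feshchenko \cite[Theorem 2.3]{F}}]\label{Th:sharp}
Let $E$ be any nonnegative $n\times n$ matrix with zero diagonal and $r(E)=1$.
Then some Banach space carries projections $P_1,\dots,P_n$ for which \eqref{eq:E} is always an equality, and whose ranges are linearly independent and have a closed, uncomplemented sum.
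\end{theorem}

\subsection{Proof of Theorem~\ref{Th:main}}\label{ss:proof main}
If $x_j\in X_j$ for all $j$, then $P_ix_i=x_i$, so by \eqref{eq:E}
\begin{equation}\label{eq:key}
\|x_i-P_i(x_1+\dots+x_n)\|\leqslant\sum_j e_{ij}\|x_j\|,\qquad i=1,\dots,n.
\end{equation}

First let $x_1+\dots+x_n\in K$.
Then \eqref{eq:key} says that $u=(\|x_1\|,\dots,\|x_n\|)^t$ satisfies $u\leqslant Eu$.
Hence $0\leqslant u\leqslant E^ku\to0$, and all $x_j$ vanish.
Thus the sum $X_1+\dots+X_n+K$ is direct.

Next put $T=I-A$ and take $x_j=P_jT^kx$ with $x\in X$.
The left side of \eqref{eq:key} becomes $\|P_iT^kx-P_iAT^kx\|=\|P_iT^{k+1}x\|$, so induction on $k$ gives
\begin{equation}\label{eq:decay}
\|P_iT^k\|\leqslant(E^kp)_i,\qquad k\geqslant0.
\end{equation}
Therefore $Q_i=\sum_{k\geqslant0}P_iT^k$ converges in operator norm, and $Q_i$ maps $X$ into $X_i$.
Telescoping, we get
\begin{equation}\label{eq:limit}
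I-T^N=\sum_{k<N}AT^k\longrightarrow P:=Q_1+\dots+Q_n
\end{equation}
in operator norm, and $P_i(I-P)=\lim_N P_iT^N=0$ by \eqref{eq:decay}.
So every $x\in X$ decomposes as
$$
x=Q_1x+\dots+Q_nx+(I-P)x,\qquad Q_ix\in X_i,\quad (I-P)x\in K.
$$
Thus $X=X_1\oplus\dots\oplus X_n\oplus K$, and the bounded operator $P$ is the projection onto $X_1+\dots+X_n$ along $K$.
\qed

\begin{remark}\label{r:compare}
The two proofs lead to the same series: in the notation of Subsection~\ref{ss:known} we have $JT=(I-G)J$, so $Q_i$ is the $i$-th component of $G^{-1}J$.
The saving comes from estimating the operators $P_iT^k$ on $X$ itself.
They are dominated by $E^kp$ in the given norm, so nothing has to be made into a contraction, and steps (a) and (b) disappear.
Of step (c), only the triangle inequality \eqref{eq:key} remains.
Since $P$ is defined as the limit of the iteration, step (e) is not needed.
Finally, the estimate that proves convergence also shows that $I-P$ maps into $K$; together with the directness of the sum, this replaces step (d).
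\end{remark}

\subsection{Proof of Theorem~\ref{Th:rate}}\label{ss:proof rate}
By \eqref{eq:limit}, $P-(I-T^N)=\sum_{k\geqslant N}\sum_iP_iT^k$, so \eqref{eq:rate} follows from \eqref{eq:decay}.

In case (1), put $c=\max_i\|P_i\|/w_i$.
Then $p\leqslant cw$, whence $\mathbf{1}^tE^kp\leqslant c\alpha^k\mathbf{1}^tw$.
In case (2), put $c=\max_i1/w_i$.
Then $\mathbf{1}\leqslant cw$, whence $\mathbf{1}^tE^kp\leqslant c\alpha^kw^tp$.
Summation over $k\geqslant N$ gives the two estimates.

For the last assertion, let $X=\mathbb{K}\times\mathbb{K}^n$ with the $\ell^1$-norm and the standard basis $g_0,g_1,\dots,g_n$.
Define
$$
P_i(s,v)=\Big(p_is+v_i-\sum_je_{ij}v_j\Big)g_i,\qquad i=1,\dots,n.
$$
This is a projection onto $\mathbb{K}g_i$ of norm $\max\{p_i,1,e_{i1},\dots,e_{in}\}=p_i$, and \eqref{eq:E} holds with equality.
We have $T(s,v)=(s,Ev-sp)$, so by induction
$$
(I-T^N)g_0=\Big(0,\sum_{k<N}E^kp\Big).
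$$
As $E^kp\geqslant0$, the distance from this vector to its limit $Pg_0$ is exactly $b_N$.
Since $\|g_0\|=1$, equality holds in \eqref{eq:rate}.
\qed

\subsection{Proof of Theorem~\ref{Th:sharp}}\label{ss:proof sharp}
As in \cite{F}, we start from an uncomplemented subspace and build the projections from the rows of $I-E$.
Defining the space as a preimage avoids the change of coordinates made there.

Let $Y$ be a closed uncomplemented subspace of a Banach space $Z$, for instance $c_0$ in $\ell^\infty$ \cite{Ph}.
The spectral radius of a nonnegative matrix is one of its eigenvalues \cite[Theorem 8.3.1]{HJ}.
So there is $w\in\mathbb{R}^n$ with $Ew=w$ and $w_m=1$ for some $m$.
Give $Z^n$ the norm $\sum_i\|z_i\|$, let $\iota_i\colon Z\to Z^n$ be the $i$-th coordinate embedding, and put
$$
X=\{z\in Z^n\mid (I-E)z\in Y^n\},\qquad
P_iz=\iota_i\Big(z_i-\sum_je_{ij}z_j\Big).
$$
Then $X$ is a closed subspace of $Z^n$ containing $Y^n$, and $P_i$ is a projection of $X$ onto $X_i=\iota_i(Y)$.
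For $j\neq i$ and $y\in Y$ we have $P_i\iota_jy=-e_{ij}\iota_iy$, which gives equality in \eqref{eq:E}.
The subspaces $X_i$ are linearly independent, and their sum $Y^n$ is closed.

Suppose that $R$ is a projection of $X$ onto $Y^n$.
For $\zeta\in Z$ the vector $(w_1\zeta,\dots,w_n\zeta)^t$ is annihilated by $I-E$, so it lies in $X$.
Sending $\zeta$ to the $m$-th coordinate of $R(w_1\zeta,\dots,w_n\zeta)^t$ defines a bounded operator $Z\to Y$ that fixes every element of $Y$.
This contradicts the choice of $Y$.
\qed

\begin{thebibliography}{99}

\bibitem{CK}
A. \'Cwiszewski and W. Kryszewski,
\textit{A spectral approach to fixed points in product spaces},
arXiv:2610.22666 (2026).

\bibitem{F}
I. Feshchenko,
\textit{When is the sum of complemented subspaces complemented?},
Studia Math. 252 (2020), 1--26.
References are to the version arXiv:1606.08048.

\bibitem{FH}
I. Feshchenko,
\textit{When is the sum of closed subspaces of a Hilbert space closed?},
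arXiv:2012.08688 (2020).

\bibitem{HV}
R. H\"ofer and J.J.L. Vel\'azquez,
\textit{The method of reflections, homogenization and screening for Poisson and Stokes equations in perforated domains},
arXiv:1603.06750 (2016).

\bibitem{HJ}
R.A. Horn and C.R. Johnson,
\textit{Matrix Analysis},
second edition, Cambridge University Press, 2013.

\bibitem{L}
A. LaVergne,
\textit{Remark on sums of complemented subspaces},
Colloq. Math. 41 (1979), 103--104.

\bibitem{O}
I. Oppenheim,
\textit{Angle criteria for uniform convergence of averaged projections and cyclic or random products of projections},
arXiv:1605.00220 (2016).

\bibitem{P}
A.I. Perov,
\textit{On the Cauchy problem for a system of ordinary differential equations},
Priblizhen. Metody Reshen. Differ. Uravn. 2 (1964), 115--134 (in Russian).

\bibitem{Ph}
R.S. Phillips,
\textit{On linear transformations},
Trans. Amer. Math. Soc. 48 (1940), 516--541.

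\bibitem{S}
L. Svensson,
\textit{Sums of complemented subspaces in locally convex spaces},
Ark. Mat. 25 (1987), 147--153.

\end{thebibliography}
\end{document}
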